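\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, a4wide}
\usepackage{hyperref}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\pa}[1]{\left(#1\right)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Optimal partial recovery in Gaussian mixtures:\\ the $4+2\sqrt\alpha$ transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the clustering of $n$ points drawn from a balanced mixture of $K$ isotropic Gaussians with random centers in $\R^p$, when $n/p\to\alpha$. In 2016, Lesieur, De Bacco, Banks, Krzakala, Moore and Zdeborov\'a predicted that the spectral threshold is the true limit for clustering if and only if $K\le 4+2\sqrt\alpha$. We prove this prediction for every $K$ and every $\alpha$. When $K\le 4+2\sqrt\alpha$, we also determine the limit of the smallest possible misclassification proportion at every separation, and we show that it is reached in polynomial time. In the same range, we obtain the exact minimax separation for beating random guessing with arbitrary centers. The core of the proof is a sharp differential inequality for the $K$-ary Gaussian channel, valid for all $K$ and all signal-to-noise ratios.
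\end{abstract}

\section{Introduction}

When the components of a mixture overlap, no procedure can group all the observations correctly. One then wants to know how small the proportion of errors can be, and whether this proportion is within reach of a fast algorithm.

\subsection{Partial recovery in Gaussian mixtures}

We observe $X_i=\mu_{\sigma_i}+Z_i$ for $i=1,\ldots,n$. The centers $\mu_1,\ldots,\mu_K\in\R^p$ and the labels $\sigma_i\in\{1,\ldots,K\}$ are unknown, and the $Z_i$ are independent standard Gaussian vectors. An estimator $\widehat\sigma$ is assessed by its misclassification proportion
$$err(\widehat\sigma,\sigma)=\min_{\pi\in\mathcal S_K}\frac1n\sum_{i=1}^n\1_{\pi(\widehat\sigma_i)\neq\sigma_i}\,,$$
where $\mathcal S_K$ is the permutation group. This quantity never exceeds $1-1/K$, the error of random guessing.

Let $\Delta$ be the smallest distance between two centers. For balanced groups, Giraud and Verzelen \cite{GV19} proved that the relaxed $K$-means has error at most $e^{-c's^2}$ as soon as $s^2\ge c''K$, where $s^2=\Delta^2\wedge \frac{n\Delta^4}{Kp}$ and $c',c''$ are numerical constants. Such a bound gives the order of the exponent for well separated groups. It does not locate the point where clustering becomes possible, and it does not tell whether a slower procedure would make fewer errors.

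\subsection{The spectral threshold and a prediction from physics}

Suppose that $K$ is fixed, that $n/p\to\alpha\in(0,\infty)$, and that all the centers are at distance $\Delta$ from each other. The top eigenvectors of the centered Gram matrix are correlated with the labels precisely when $\Delta$ exceeds the spectral threshold \cite{BBP05,BN12}, given by
$$\Delta_c^2=\frac{2K}{\sqrt\alpha}\,.$$
Using non-rigorous methods, Lesieur et al.\ \cite{LDB16} predicted the following picture for Gaussian centers. If $K\le4+2\sqrt\alpha$, then clustering is impossible below $\Delta_c$, and approximate message passing (AMP) is optimal above $\Delta_c$. If $K>4+2\sqrt\alpha$, then clustering is already possible strictly below $\Delta_c$, where no efficient algorithm is known.

The value $4+2\sqrt\alpha$ comes from expanding a fixed-point equation to second order at the origin. This expansion cannot exclude other fixed points far from the origin. If they existed, they could open a gap between statistical and algorithmic performance for smaller $K$.

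\subsection{Our contribution}

We prove that there are no such fixed points, and we derive the predicted picture. Assume first that $K\le4+2\sqrt\alpha$. This always holds for $K\le4$, and for larger $K$ it means that there are at least $(K-4)^2/4$ observations per dimension. Theorem~\ref{thm:main} states that, for every $\Delta$,
$$\lim_{n\to\infty}\ \inf_{\widehat\sigma}\ \E\big[err(\widehat\sigma,\sigma)\big]=1-\E\Big[\Phi\big(\sqrt{K\tau_*}+N\big)^{K-1}\Big],$$
where $N$ is standard Gaussian with distribution function $\Phi$. The number $\tau_*$ is zero for $\Delta\le\Delta_c$, and it is the unique positive root of a scalar equation for $\Delta>\Delta_c$. The limit is reached in polynomial time. Corollary~\ref{cor} adds that $\Delta_c$ is the exact minimax separation for non-trivial clustering with arbitrary centers. Theorem~\ref{thm:gap} shows that the condition on $K$ cannot be relaxed.

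The main new ingredient is Theorem~\ref{thm:ineq}, an inequality for the Gaussian channel whose input is a vertex of a regular simplex. Its constant is optimal for every $K\ge4$, and its proof uses no numerical integration.

\subsection{Connection to the literature}

Besides \cite{GV19}, exponential bounds on the error appear in \cite{LZ16}, and Ndaoud \cite{Nda22} found the sharp exponent for $K=2$. The dependence of the statistical and computational separations on a large $K$ is studied in \cite{LL22,EGV24,EGV25,CV26}, with statistical rates up to constants or logarithms. The low-degree bounds of \cite{EGV24,EGV25} support the belief that $\Delta_c$ cannot be crossed in polynomial time.

In the proportional regime, Banks et al.\ \cite{BMV18} used first and second moments to show that $\Delta_c$ is optimal for $K=2$, and suboptimal for large $K$. Their bounds leave the threshold undetermined for $K\ge3$. Miolane \cite{Mio17} proved a variational formula for the mutual information. It characterizes the threshold implicitly, and together with the local expansion of \cite{LDB16} it yields a gap for $K>4+2\sqrt\alpha$. Theorem~\ref{thm:gap} is therefore essentially known, and we include a direct proof in terms of $err$. To our knowledge, the converse direction, which is Theorem~\ref{thm:main}, was open.

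Special cases of Theorem~\ref{thm:ineq}, or of its consequences, are known from work on block models and trees. For $K=2$ it follows from a concavity property used in \cite{DAM17}. For $K=3,4$ it says that $M(\tau)/\tau$ is decreasing, where $M$ is the overlap function of Section~\ref{sec:proc}. The weaker bound $M(\tau)<\tau$ was obtained with computer assistance by Sly \cite{Sly11} for $K=3$, and by Mossel, Sly and Sohn \cite{MSS23} for $K=4$. That bound identifies a threshold, but it does not give uniqueness of the fixed point above it. We know of no earlier sharp inequality of this type for $K\ge5$.

The probabilistic parts of the proofs adapt existing ideas. The lower bound is a cavity argument with vanishing side information, in the spirit of \cite{LM19,Mio17}. AMP with a spectral start was analyzed in \cite{MV21}, and we reproduce this start by a linear AMP phase as in \cite{MoV21}. The proof of Theorem~\ref{thm:gap} is an area argument in the style of \cite{MMU08}.

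\subsection{Organization and notation}

Section~\ref{sec:proc} describes the procedure and Section~\ref{sec:res} states the results. Section~\ref{sec:outline} sketches the arguments. The three theorems are proved in Sections~\ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}, and the corollary in the appendix.

\smallskip\noindent{\bf Notation.} We write $\|\cdot\|$ for the Euclidean norm, and $|\cdot|_F$, $|\cdot|_{op}$ for the Frobenius and operator norms. The semidefinite order is $\preceq$, and $x_+=\max(x,0)$. The covariance of a random matrix is that of the vector of its entries. Functions on $\R^r$ act on matrices row by row. Throughout,
$$r=K-1,\qquad \rho=\frac{\Delta^2}{2K},\qquad c=\frac{(K-4)_+}{2}.$$
Thus $\Delta>\Delta_c$ means $\alpha\rho^2>1$, and $K\le4+2\sqrt\alpha$ means $c\le\sqrt\alpha$.

\section{The clustering procedure}\label{sec:proc}

Identify $\R^r$ with the zero-sum hyperplane of $\R^K$, and let $u_k=\sqrt K(\mathbf e_k-K^{-1}\1)$, where $(\mathbf e_k)$ is the canonical basis. If $\mathsf U$ is uniform on $\{u_1,\ldots,u_K\}$, it is centered with covariance $I_r$. The \emph{simplex channel} at level $\tau$ outputs $\mathsf H=\tau\mathsf U+\sqrt\tau\,\mathsf G$, with $\mathsf G$ standard Gaussian. The posterior mean of $\mathsf U$ is $f(\mathsf H)$, where
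$$f(h)=\frac{\sum_k u_k\,e^{\langle h,u_k\rangle}}{\sum_k e^{\langle h,u_k\rangle}}.$$
By symmetry, $\E[f(\mathsf H)f(\mathsf H)^T]=M(\tau)I_r$ for an increasing function $M:[0,\infty)\to[0,1)$, and $\E[\nabla f(\mathsf H)]=(1-M(\tau))I_r$. The best guess of $\mathsf U$ maximizes $\langle\mathsf H,u_k\rangle$, and its probability of error is
$$\cE(\tau)=1-\E\big[\Phi(\sqrt{K\tau}+N)^{K-1}\big].$$
The link with clustering is the map
$$T(\tau)=\frac{\alpha\rho^2M(\tau)}{1+\alpha\rho M(\tau)}.$$

For $\Delta>\Delta_c$, set
$$\tau_0=\frac{\alpha\rho^2-1}{\alpha\rho+1},\qquad\tau_{t+1}=T(\tau_t),\qquad\eta_t=\frac{\rho}{1+\alpha\rho M(\tau_t)}.$$
The procedure takes $K$, $\Delta$ and a number of iterations as inputs. Let $X\in\R^{n\times p}$ be the data matrix and $\bar X$ the mean of its rows.
\begin{enumerate}
\item {\bf Centering.} Form $A=p^{-1/2}(X-\1\bar X^T+n^{-1/2}\1\xi^T)$, with an independent $\xi\sim\cN(0,I_p)$.
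\item {\bf Spectral start.} Let $\widehat E\in\R^{n\times r}$ contain the top $r$ left singular vectors of $A$. For $O$ in a $(1/\log n)$-net of the orthogonal group of $\R^r$, let $H(O)=\sqrt{n\tau_0(1+\tau_0)}\,\widehat EO$. Let $H^0$ be a matrix $H(O)$ maximizing $\sum_i\log\sum_k e^{\langle H_i(O),u_k\rangle}$, and let $W^{-1}=A^TH^0/(\alpha(1+\rho))$.
\item {\bf Iterations.} For $t\ge0$, compute
$$W^t=\eta_t\big[A^Tf(H^t)-\alpha(1-M(\tau_t))W^{t-1}\big],\qquad H^{t+1}=AW^t-\eta_tf(H^t).$$
\item {\bf Rounding.} Return $\widehat\sigma^t_i\in\arg\max_k\langle H^t_i,u_k\rangle$.
\end{enumerate}
The net has polylogarithmic size, so the running time is polynomial in $n$, $p$ and $t$.

\section{Clustering Gaussian mixtures}\label{sec:res}

\subsection{Model}

The labels are independent, uniform on $\{1,\ldots,K\}$, and independent of the centers and of the noise. The parameters $K\ge2$ and $\Delta>0$ are fixed, and $n/p\to\alpha\in(0,\infty)$. Estimators may be randomized and may leave some groups empty. We consider two assumptions on the centers.

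\medskip\noindent{\bf Assumption A1} (Gaussian centers). The $\mu_k$ are independent with law $\cN(0,\frac{\Delta^2}{2p}I_p)$.

\smallskip\noindent{\bf Assumption A2} (equidistant centers). For all $k\neq l$, $\|\mu_k-\mu_l\|\to\Delta$ in probability.

\medskip\noindent Assumption A1 is the model of \cite{LDB16}. It implies A2, which also allows deterministic centers.

\subsection{Main results}

\begin{thm}\label{thm:main}
Assume that $K\le4+2\sqrt\alpha$. The map $T$ has no positive fixed point if $\Delta\le\Delta_c$, in which case we set $\tau_*=0$. It has exactly one positive fixed point $\tau_*$ if $\Delta>\Delta_c$. The function $\Delta\mapsto\tau_*$ is continuous, and the following holds.
\begin{enumerate}
\item[(i)] Under A1, for every $\Delta>0$, we have $\inf_{\widehat\sigma}\E[err(\widehat\sigma,\sigma)]\to\cE(\tau_*)$.
\item[(ii)] Under A2, if $\Delta>\Delta_c$, then $err(\widehat\sigma^t,\sigma)\le\cE(\tau_t)+o_{\P}(1)$ for each fixed $t$, and $\tau_t\to\tau_*$.
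\end{enumerate}
\end{thm}

Since $\cE(0)=1-1/K$, no estimator beats random guessing when $\Delta\le\Delta_c$. Above $\Delta_c$, the procedure reaches the optimal limit if the number of iterations tends to infinity slowly enough.

\begin{thm}\label{thm:gap}
Assume that $K>4+2\sqrt\alpha$. There exist $\Delta_0<\Delta_c$ and $\delta>0$ such that, under A1 and for all $\Delta\ge\Delta_0$,
$$\limsup_{n\to\infty}\ \inf_{\widehat\sigma}\E[err(\widehat\sigma,\sigma)]\le1-\frac1K-\delta.$$
\end{thm}

Hence the spectral threshold is the information-theoretic threshold if and only if $K\le4+2\sqrt\alpha$. We now turn to arbitrary centers. Let $R_n(\Delta)=\inf_{\widehat\sigma}\sup_\mu\E[err(\widehat\sigma,\sigma)]$, where the supremum runs over all centers with $\min_{k\ne l}\|\mu_k-\mu_l\|\ge\Delta$.

\begin{cor}\label{cor}
Assume that $K\le4+2\sqrt\alpha$. Then $\liminf R_n(\Delta)\ge\cE(\tau_*)$ for every $\Delta$, and $R_n(\Delta)\to1-1/K$ if and only if $\Delta\le\Delta_c$. For $\Delta>\Delta_c$, a polynomial-time procedure beats random guessing uniformly over the centers.
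\end{cor}

Theorem~\ref{thm:main} rests on the following property of the simplex channel.

\begin{thm}\label{thm:ineq}
For every $K\ge2$ and every $\tau>0$,
$$\tau M'(\tau)<M(\tau)+\frac{(K-4)_+}{2}\,\tau M(\tau)\sqrt{M'(\tau)}.$$
\end{thm}

\subsection{Discussion}

{\bf Sharpness of the inequality.} We have $M(\tau)=\tau+\frac{K-4}2\tau^2+O(\tau^3)$, so the constant in Theorem~\ref{thm:ineq} cannot be lowered when $K\ge4$.

\medskip\noindent{\bf Large separation.} When $\tau_*$ is large, $M(\tau_*)$ is close to one. For fixed $K$ we then get
$$\cE(\tau_*)=\exp\pa{-(1+o(1))\,\frac{\Delta^4}{8(\Delta^2+2K/\alpha)}}.$$
The exponent has the order of the signal-to-noise ratio $s^2$ of \cite{GV19}, and it matches \cite{Nda22} for $K=2$.

\medskip\noindent{\bf Scope.} Our results concern isotropic Gaussian noise and a fixed $K$. For arbitrary centers we obtain the exact threshold, but only a lower bound on the error above it. For $K>4+2\sqrt\alpha$, we do not prove that clustering below $\Delta_c$ is computationally hard.

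\section{Outline of the proofs}\label{sec:outline}

For every $K$, the optimal error lies between two values of $\cE$. Let $\tau^+$ be the largest fixed point of $T$. When $\Delta>\Delta_c$, let $\tau^-$ be the smallest positive one.

\begin{prop}\label{prop:low}
Under A1, $\liminf\inf_{\widehat\sigma}\E[err(\widehat\sigma,\sigma)]\ge\cE(\tau^+)$.
\end{prop}

\begin{prop}\label{prop:up}
Under A2, if $\Delta>\Delta_c$, then $err(\widehat\sigma^t,\sigma)\le\cE(\tau_t)+o_{\P}(1)$ for each $t$, and $\tau_t\to\tau^-$.
\end{prop}

The difficulty is to show that the two bounds meet. Theorem~\ref{thm:ineq} is exactly what makes the curve of fixed points monotone in $\Delta$. It is tight at the origin, and $M$ is not concave for $K\ge5$. We prove it in three steps.
\begin{enumerate}
\item We write the inequality as $\chi(\tau)<c$ for a function $\chi$ with $\chi(0+)\le c$. The derivative of $\chi$ has the sign of $M''-2\chi(M')^{3/2}$. So it is enough to bound $M''$ at hypothetical points where $\chi\ge c$.
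\item The posterior vector is a diffusion in $\tau$, so that $M$, $M'$ and $M''$ are expectations of symmetric polynomials. Pointwise inequalities on the simplex then bound $M''$ linearly in terms of $M$ and $M'$. For $K\le5$ we also use a Gaussian integration by parts.
\item At a point where $\chi\ge c$, the slope $M'$ is large compared with $M/\tau$. A quadratic estimator bounds $M/\tau$ from below, and this suffices to conclude.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}

\subsection{Fixed points}

For $\tau>0$, let $\varrho(\tau)>\tau$ be the positive solution of $\alpha\varrho(\varrho-\tau)=\tau/M(\tau)$. The sign of $T(\tau)-\tau$ is that of $\rho-\varrho(\tau)$. We have $\varrho(0+)=\alpha^{-1/2}$ and $\varrho(\infty)=\infty$. Set $\gamma=\alpha\varrho M$ and $\ell=\tau M'/M$. Differentiating the equation gives
$$\alpha(2\varrho-\tau)\varrho'=\frac{1+\gamma-\ell}{M}.$$
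The equation also gives $\alpha\tau M=\gamma^2/(1+\gamma)$. By Theorem~\ref{thm:ineq} and $c\le\sqrt\alpha$,
$$\frac{\ell-1}{\sqrt\ell}<c\sqrt{\tau M}\le\frac{\gamma}{\sqrt{1+\gamma}}.$$
As $x\mapsto(x-1)/\sqrt x$ is increasing, we get $\ell<1+\gamma$, and therefore $\varrho'>0$. So $\varrho$ is a homeomorphism from $(0,\infty)$ onto $(\alpha^{-1/2},\infty)$. This proves the claims on $\tau_*$, and it shows that $\tau^+=\tau_*$, with $\tau^-=\tau_*$ when $\Delta>\Delta_c$. Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:low} and~\ref{prop:up}, and from $err\le1-1/K$.

\subsection{Proof of Proposition~\ref{prop:low}}

Revealing the average of the centers can only help. After subtracting it, the data are
$$X=\sqrt{\rho/p}\;UV^T+Z,$$
where $U_i=u_{\sigma_i}$, and $V\in\R^{p\times r}$ and $Z$ have independent standard Gaussian entries. Fix $\eps>0$. We also reveal $Y=\sqrt{\eps_n}U+\xi$ and $Y'=\sqrt{\eps_n}V+\xi'$, where $\xi,\xi'$ are independent standard Gaussian matrices and $\eps_n\in[\eps,2\eps]$.

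Let $\cD_{a,b}$ denote the observations left when the last $a$ rows and the last $b$ columns of $X$ are deleted, along with the corresponding rows of $U,Y$ and $V,Y'$. Let $\widehat U,\widehat V$ be the posterior means given $\cD_{a,b}$, and set $Q^U_{a,b}=\widehat U^T\widehat U/n$ and $Q^V_{a,b}=\widehat V^T\widehat V/p$.

Let $C_{a,b}$ be the posterior covariance of $(U,V)$. The derivative of $\E\tr(C_{a,b})$ with respect to $\eps_n$ is $-\E|C_{a,b}|_F^2$, see \cite{PP09}, and $0\le\E\tr(C_{a,b})\le r(n+p)$. By averaging over $[\eps,2\eps]$, we can choose $\eps_n$ such that $\sum_{a,b}2^{-a-b}\E|C_{a,b}|^2_F\le4r(n+p)/\eps$. Thus
\begin{equation}\label{eq:cov}
\E|C_{a,b}|_F^2=O(n)\quad\text{for all fixed }a,b.
\end{equation}

\begin{lem}\label{lem:tv}
Let $\zeta$ be a centered random vector and $z$ an independent standard Gaussian vector. For all $L>0$, the total variation distance between the laws of $\zeta+z$ and $z$ is at most $\P[\|\zeta\|>L]+e^{L^2/2}|\Cov(\zeta)|_F^{1/2}$.
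\end{lem}

\noindent{\bf Proof.} Let $\nu$ be the law of $\zeta$ restricted to the ball of radius $L$, and let $\bar\nu$ be its mass. Let $\varphi$ be the density of $\nu*\cN(0,I)$ with respect to $\cN(0,I)$. With $\zeta'$ an independent copy of $\zeta$,
$$\E(\varphi(z)-\bar\nu)^2=\iint(e^{\langle x,x'\rangle}-1)\,d\nu(x)d\nu(x')\le e^{L^2}\E|\langle\zeta,\zeta'\rangle|\le e^{L^2}|\Cov(\zeta)|_F.$$
The distance is at most $1-\bar\nu+\E|\varphi(z)-\bar\nu|$, which gives the claim.\hfill$\square$

\medskip
Let $q_U$ be the smallest number such that $|Q^U_{a,b}|_{op}\le q_U+o_{\P}(1)$ for all fixed $a,b$. Define $q_V$ in the same way. Both are at most $r$. We claim that
\begin{equation}\label{eq:cavity}
q_U\le M(\rho q_V+2\eps),\qquad q_V\le\frac{\alpha\rho q_U+2\eps}{1+\alpha\rho q_U+2\eps}.
\end{equation}

Fix $a,b,\ell$, and consider the $\ell$ rows $X_i=\sqrt{\rho/p}\,VU_i+Z_i$ that belong to $\cD_{a,b}$ but not to $\cD_{a+\ell,b}$. Their labels are independent of $(V,\cD_{a+\ell,b})$. Condition on $\cD_{a+\ell,b}$ and on these labels, and apply Lemma~\ref{lem:tv} to $\zeta=(\sqrt{\rho/p}\,(V-\widehat V)U_i)_i$, with $\widehat V=\E[V|\cD_{a+\ell,b}]$. We have $\E\|\zeta\|^2=O(1)$, and $\E|\Cov(\zeta)|_F^2=O(1/n)$ by \eqref{eq:cov}. Hence replacing $V$ by $\widehat V$ in these rows changes the joint law of $\cD_{a,b}$ and of the $\ell$ labels by $o(1)$ in total variation.

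In the modified model, given $\cD_{a+\ell,b}$, the $\ell$ vectors $U_i$ are seen through independent Gaussian channels with signal-to-noise matrix $\rho Q^V_{a+\ell,b}+\eps_nI_r$. Fix $\tau>\rho q_V+2\eps$. With probability tending to one, this matrix is $\preceq\tau I_r$. Each channel is then a degradation of the simplex channel at level $\tau$, so the second moment of its posterior mean is $\preceq M(\tau)I_r$. Joint laws at total variation distance $o(1)$ have posteriors at average distance $o(1)$. By exchangeability of the rows, for every unit vector $\theta$,
$$\E\big(\theta^TQ^U_{a,b}\theta\big)^\ell=\E\prod_i\langle\theta,\widehat U_i\rangle^2+o(1)\le M(\tau)^\ell+o(1),$$
where the product runs over the $\ell$ rows and $\widehat U=\E[U|\cD_{a,b}]$. Since $\ell$ is arbitrary, Markov's inequality and a finite net of directions give the first bound in \eqref{eq:cavity}.

The second bound is obtained by deleting $\ell$ columns instead. The vectors $V_j$ are then seen through channels with signal-to-noise matrix $S=(n\rho/p)Q^U_{a,b+\ell}+\eps_nI_r$, and the second moment of their posterior mean is $S(I_r+S)^{-1}$. These vectors are unbounded but have moments of all orders, so the comparison of posterior means extends to them by truncation.

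Set $\tau_\eps=\rho q_V+2\eps$. By \eqref{eq:cavity}, any limit point $\tau$ of $\tau_\eps$ as $\eps\to0$ satisfies $\tau\le T(\tau)$. Since $T$ is bounded and continuous, $\tau\le\tau^+$. Moreover, the comparison above with $\ell=1$ shows that any guess of $\sigma_i$ based on $\cD_{0,0}$ is wrong with probability at least $\cE(\tau_\eps)-o(1)$, uniformly in $i$.

Finally, let $\widehat\sigma$ be any estimator based on $X$. It is independent of $\xi$, so for each permutation $\pi$,
$$\frac1n\sum_i\langle Y_i,u_{\pi(\widehat\sigma_i)}\rangle=\sqrt{\eps_n}\Big(\frac Kn\sum_i\1_{\pi(\widehat\sigma_i)=\sigma_i}-1\Big)+O_{\P}(n^{-1/2}).$$
Relabeling $\widehat\sigma$ by the permutation that maximizes the left-hand side gives guesses based on $\cD_{0,0}$, with an expected proportion $\E[err(\widehat\sigma,\sigma)]+o(1)$ of mistakes. Hence $\E[err(\widehat\sigma,\sigma)]\ge\cE(\tau_\eps)-o(1)$, and we let $\eps\to0$.

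\subsection{Proof of Proposition~\ref{prop:up}}

Let $\bar u$ be the empirical mean of the $u_{\sigma_i}$. After the centering step,
\begin{equation}\label{eq:A}
A=\frac{\sqrt\rho}{p}\,UV^T+\frac{Z}{\sqrt p},\qquad U_i=u_{\sigma_i}-\bar u,
\end{equation}
where $Z$ is a new standard Gaussian matrix and $V$ is defined by $\mu_k-K^{-1}\sum_l\mu_l=\sqrt{\rho/p}\,Vu_k$. Assumption A2 gives $V^TV/p\to I_r$. The procedure is invariant under rotations of $\R^p$. After a uniform random rotation, we may therefore assume that the empirical law of the rows of $V$ converges to $\cN(0,I_r)$.

We use the state evolution theorem for AMP \cite{BM11,JM13}, in its standard form for spiked matrices, see \cite{MV21,FVRS22}. Convergence below means convergence in probability of the empirical law of the rows, in the $2$-Wasserstein distance.

\medskip\noindent{\bf State evolution.} {\it Let $(U,V,Y,H^0)$ be independent of $Z$. Assume that $(U,Y,H^0)$ converges to $(\mathsf U,\mathsf Y,\mathsf H^0)$ and that $V$ converges to $\mathsf V$. Given Lipschitz maps $f_t$ and numbers $\eta_t$, set $W^{-1}=0$ and
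$$F^t=f_t(H^t+Y),\qquad W^t=\eta_t(A^TF^t-\alpha W^{t-1}D_t^T),\qquad H^{t+1}=AW^t-\eta_tF^t,$$
where $D_t=\E\nabla f_t(\mathsf H^t+\mathsf Y)$. Then $(U,Y,H^0,\ldots,H^t)$ and $(V,W^0,\ldots,W^t)$ converge, with limits given by $\mathsf F^t=f_t(\mathsf H^t+\mathsf Y)$ and
$$\mathsf W^t=\eta_t\big(\alpha\sqrt\rho\,\E[\mathsf F^t\mathsf U^T]\mathsf V+\mathsf G_t\big),\qquad\mathsf H^{t+1}=\sqrt\rho\,\E[\mathsf W^t\mathsf V^T]\mathsf U+\mathsf G'_t.$$
Here $(\mathsf G_t)$ and $(\mathsf G'_t)$ are centered Gaussian sequences, independent of the initial variables, with covariances $\alpha\E[\mathsf F^s(\mathsf F^t)^T]$ and $\E[\mathsf W^s(\mathsf W^t)^T]$.}

\medskip
Suppose that $\E[\mathsf F^t\mathsf U^T]=\E[\mathsf F^t(\mathsf F^t)^T]=bI_r$, and that $\eta_t=\rho/(1+\gamma)$ with $\gamma=\alpha\rho b$. Then $\mathsf H^{t+1}$ is the output of the simplex channel at level $\rho\gamma/(1+\gamma)$. In particular, a step with $f_t=f$ turns level $\tau$ into level $T(\tau)$.

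\medskip\noindent{\bf A linear phase.} For the analysis only, take $Y=0$ and start from $\widetilde H^0=\tau_0U+\sqrt{\tau_0}\,\xi$, with $\xi$ an independent Gaussian matrix. Use $f_t(h)=h/(1+\tau_0)$, for which $b=\tau_0/(1+\tau_0)$. By the choice of $\tau_0$, every iterate stays at level $\tau_0$. With $\theta=1/(\alpha\rho)$, the recursion reads
$$\widetilde W^t=\theta A^T\widetilde H^t-\alpha\theta\widetilde W^{t-1},\qquad\widetilde H^{t+1}=A\widetilde W^t-\theta\widetilde H^t.$$
The signal parts do not depend on $t$, so state evolution gives
$$\E\|\widetilde{\mathsf H}^{t+1}-\widetilde{\mathsf H}^t\|^2=\E\|\widetilde{\mathsf W}^t-\widetilde{\mathsf W}^{t-1}\|^2=\alpha\theta^2\,\E\|\widetilde{\mathsf H}^t-\widetilde{\mathsf H}^{t-1}\|^2,$$
and $\alpha\theta^2<1$. Write $B\approx B'$ when $|B-B'|_F/\sqrt n$ tends to zero in probability as $n\to\infty$ and then $s\to\infty$. Since $|A|_{op}=O_{\P}(1)$, we obtain
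\begin{equation}\label{eq:eig}
\widetilde W^{s-1}\approx\frac{A^T\widetilde H^s}{\alpha(1+\rho)},\qquad AA^T\widetilde H^s\approx\lambda\widetilde H^s,\qquad\lambda=1+\alpha+\theta^{-1}+\alpha\theta>(1+\sqrt\alpha)^2.
\end{equation}
By Weyl's inequality, the $(r+1)$-th singular value of $A$ is at most $|Z|_{op}/\sqrt p$, which tends to $1+\sqrt\alpha$. Hence $\widetilde H^s\approx\widehat E\widehat E^T\widetilde H^s$. Also $(\widetilde H^s)^T\widetilde H^s/n\to\tau_0(1+\tau_0)I_r$. It follows that $\widetilde H^s\approx H(O_s)$ for some random orthogonal matrix $O_s$.

\medskip\noindent{\bf Choice of the rotation.} The output $\mathsf H$ of the channel at level $\tau_0$ has density proportional to $e^{-\|h\|^2/(2\tau_0)}\sum_ke^{\langle h,u_k\rangle}$. So, for $O$ orthogonal, $\E\log\sum_ke^{\langle O^T\mathsf H,u_k\rangle}$ equals a constant minus the Kullback--Leibler divergence between the laws of $\mathsf H$ and $O\mathsf H$. It is maximal exactly when $O$ permutes the $u_k$. The criterion of Step 2, divided by $n$, is Lipschitz in $H(O)/\sqrt n$. Evaluated at $O_sO$, it therefore converges to this function uniformly in $O$. Thus $H^0\approx\widetilde H^s$ up to a permutation of the $u_k$, and by \eqref{eq:eig}, $W^{-1}\approx\widetilde W^{s-1}$ up to the same permutation.

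\medskip\noindent{\bf Conclusion.} Continue the auxiliary sequence from time $s$ with the updates of Step 3. After $t$ further steps it is at level $\tau_t$. These updates are Lipschitz and commute with permutations of the $u_k$, so $H^t\approx\widetilde H^{s+t}$ up to a permutation. The boundaries of the decision regions have measure zero, and therefore $err(\widehat\sigma^t,\sigma)\le\cE(\tau_t)+o_{\P}(1)$.

Lemma~\ref{lem:low} below gives $M(\tau)\ge\tau/(1+\tau)$. Hence $T(\tau)>\tau$ on $(0,\tau_0)$ and $T(\tau_0)\ge\tau_0$. As $T$ is increasing, $\tau_t$ increases to $\tau^-$.

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:p2}

Let $\rho_c=\alpha^{-1/2}$. By \eqref{eq:derivs} below, $M(x)=x+cx^2+O(x^3)$, so
$$T(x)=\alpha\rho^2x+\alpha\rho^2(c-\alpha\rho)x^2+O(x^3).$$
Since $c>\alpha\rho_c$, there exist $b,\bar x>0$ such that, for all small $\eta>0$ and $\rho=\rho_c-\eta$,
$$T(x)\ge(1-2\sqrt\alpha\,\eta)x+bx^2\quad\text{on }[0,\bar x].$$
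With $\eps=4\alpha\eta^2/b$, we get $T(x)+\eps\ge x+3\eps/4$ on $[0,\bar x]$.

We work with the centered data \eqref{eq:A}, that is $\sqrt pA=\sqrt\rho\,\Theta+Z$ with $\Theta=UV^T/\sqrt p$. The law of $\Theta$ does not depend on $\rho$. Let $Y_i=\eps u_{\sigma_i}+\sqrt\eps\,\xi_i$ be side information, and set
$$\psi(\rho)=\E\big|\E[\Theta|A]\big|_F^2,\qquad\psi_Y(\rho)=\E\big|\E[\Theta|A,Y]\big|_F^2.$$
Both functions are nondecreasing, because $\rho$ can be lowered by adding noise, and $\psi\le\psi_Y$.

At $\rho=\rho_c-\eta$, run AMP with this $Y$, with $H^0=0$ and with $f_t=f$. Then $H^t+Y$ is at level $x_t$, where $x_0=\eps$ and $x_{t+1}=T(x_t)+\eps$. So $x_t\ge\bar x$ for some finite $t$. For $\widehat\Theta=F^t(W^t)^T$, state evolution gives
$$\frac{\langle\Theta,\widehat\Theta\rangle}{\sqrt n\,|\widehat\Theta|_F}\longrightarrow\sqrt{rM(x_t)T(x_t)/\rho}.$$
By the Cauchy--Schwarz inequality, $\psi_Y(\rho_c-\eta)\ge n(\iota-o(1))$, with $\iota>0$ independent of $\eta$.

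The I-MMSE formula \cite{GSV05} states that the derivative in $\rho$ of the mutual information $I(\Theta;A)$ is $(\E|\Theta|_F^2-\psi)/2$. The same holds conditionally on $Y$, with $\psi_Y$. Since $A$ and $Y$ are independent given $\Theta$, we have at $\rho=\rho_c$
$$\frac12\int_0^{\rho_c}(\psi_Y-\psi)=I(\Theta;A)-I(\Theta;A|Y)=I(Y;A)\le I(Y;\sigma)\le\frac{nr\eps}2.$$
Restricting the integral to $[\rho_c-\eta,\rho_c-\eta/2]$ yields $\psi(\rho_c-\eta/2)\ge n(\iota-8r\alpha\eta/b-o(1))$. For $\eta$ small enough and $n$ large, we thus have $\psi(\rho)\ge n\iota/2$ for all $\rho\ge\rho_c-\eta/2$.

Draw $(\sigma',V')$ from the posterior given $A$, and let $U',\Theta'$ be the associated matrices. Then
$$\psi=\E\langle\Theta,\Theta'\rangle=n\,\E\langle U^TU'/n,V^TV'/p\rangle,\qquad\E|V^TV'/p|_F^2=O(1).$$
So $\E|U^TU'/n|_F^2$ is bounded away from zero. Let $N_{kl}$ be the proportion of indices with $(\sigma_i,\sigma'_i)=(k,l)$. The row and column sums of $N$ tend to $1/K$, and $|U^TU'/n|_F=K|N-K^{-2}\1\1^T|_F+o_{\P}(1)$. As $KN$ is asymptotically doubly stochastic, Birkhoff's theorem gives
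$$1-err(\sigma',\sigma)=\max_\pi\sum_kN_{k\pi(k)}\ge K|N|_F^2-o_{\P}(1)=\frac1K+K|N-K^{-2}\1\1^T|_F^2-o_{\P}(1).$$
Taking expectations completes the proof.

\section{Proof of Theorem~\ref{thm:ineq}}\label{sec:p3}

The proof relies on the two lemmas below. We set $z=M/\tau$ and $R=z/(1-M)$, so that $z=R/(1+\tau R)$.

\begin{lem}\label{lem:low}
For all $K\ge2$ and $\tau>0$, we have $\displaystyle R\ge1+\frac{(K-2)\tau}{2+4\tau}$.
\end{lem}

For $K\ge4$, this bound can be rewritten as
\begin{equation}\label{eq:z}
z\ge\frac{1+(c+3)\tau}{1+3\tau+(c+3)\tau^2},\qquad\text{or equivalently}\qquad z-1+3M\ge\frac{(c+3)M}{R}.
\end{equation}

\begin{lem}\label{lem:second}
For all $\tau>0$,
\begin{align}
M''&\le-KM'+\tfrac8{27}K^2(1-M)&&\text{if }K\le4,\label{eq:a}\\
M''&\le-5M'+10.6\,(1-M)&&\text{if }K=5,\label{eq:b}\\
M''&\le4-4M'-2M&&\text{if }K=4,\label{eq:c}\\
M''&\le5-4M'-M&&\text{if }K=5,\label{eq:d}\\
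M''&\le3c+2-(c+2)M'+2(3c+4)(c-1)M&&\text{if }K\ge6.\label{eq:e}
\end{align}
\end{lem}

\subsection{A barrier argument}

By \eqref{eq:derivs} below, $M$ is smooth, $M'>0$, $M'(0)=1$ and $M''(0)=K-4$. Set
$$\omega=\sqrt{M'},\qquad\chi=\frac\omega M-\frac1{\tau\omega}=\frac{\tau M'-M}{\tau M\omega}.$$
We must prove that $\chi<c$. We have $\chi(0+)=(K-4)/2\le c$ and
$$\chi'=\pa{\frac1M+\frac1{\tau\omega^2}}\frac{M''-2\chi\omega^3}{2\omega}.$$
The condition $\chi\ge c$ reads
\begin{equation}\label{eq:touch}
\omega^2\ge z+cM\omega=R(1-M)+cM\omega.
\end{equation}
We show below that \eqref{eq:touch} implies $M''<2c\omega^3$. Then $\chi'<0$ at every point where $\chi\ge c$. If $\chi(\tau_1)\ge c$ for some $\tau_1$, it follows that $\chi$ is decreasing on $(0,\tau_1]$. This gives $\chi(0+)>c$, a contradiction. From now on we assume \eqref{eq:touch}.

\medskip\noindent{\bf Case $K\le4$.} Here $c=0$. By \eqref{eq:a}, $M''\le K(1-M)(8K/27-R)$. This is negative for $K\le3$, since $R\ge1$. It is also negative for $K=4$ and $\tau\ge1/3$, since then $R\ge6/5>32/27$. For $K=4$ and $\tau<1/3$, the bounds \eqref{eq:c} and \eqref{eq:z} give
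$$M''\le4-(4+2\tau)z\le\frac{2\tau(3\tau-1)}{1+3\tau+3\tau^2}<0.$$

\noindent{\bf Case $K=5$.} Here $c=1/2$. If $\omega\ge1$, then \eqref{eq:d} gives $M''<1\le\omega^3$. Assume that $\omega<1$. Since $R\ge1$, \eqref{eq:touch} forces $\omega>1/2$. Then $z\le\omega^2-M\omega/2<1-M/2$, which is equivalent to $R(1-\tau/2)<1$. By Lemma~\ref{lem:low}, this requires $\tau>4/7$, and hence $R\ge1.4$. Now \eqref{eq:touch} can be written as $\omega(\omega-\frac12)\ge(1-M)(R-\frac\omega2)$, and the right-hand side is at least $0.9(1-M)$. Since $\omega(5+\omega)\ge12(\omega-\frac12)$ for $\omega\le1$, we obtain
$$\omega^2(5+\omega)\ge10.8\,(1-M).$$
Together with \eqref{eq:b}, this gives $M''<\omega^3$.

\medskip\noindent{\bf Case $K\ge6$.} Here $c\ge1$. If $\omega\le1$, then \eqref{eq:touch} gives $\omega^2>1-M+M\omega\ge\omega$, which is impossible. So $\omega>1$. Set $\vartheta=(3c+4)(c-1)/(2c+1)$. By \eqref{eq:e} and $\omega^3\ge1+\frac32(\omega^2-1)$,
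$$2c\omega^3-M''\ge(4c+2)(\omega^2-1-\vartheta M).$$
It remains to prove that $\omega^2>1+\vartheta M$. This is clear for $K=6$, where $\vartheta=0$.

Let $c\ge3/2$, and suppose that $\omega^2\le1+\vartheta M$. As $(2c+1)(c^2-1-\vartheta)=(c-1)(2c^2-3)\ge0$, we have $\omega\le c$. Then \eqref{eq:touch} gives both $R\le\omega^2$ and $z-1\le M(\vartheta-c\omega)$. Inserting these bounds in \eqref{eq:z},
$$c+3\le\omega^2(\vartheta+3-c\omega)\le\frac{4(\vartheta+3)^3}{27c^2}.$$
We check that, on the contrary, $4(\vartheta+3)^3<27c^2(c+3)$. For $c=\frac32,2,\frac52,3$, the left-hand side is at most $269$, $500$, $812$, $1211$, and the right-hand side is at least $273$, $540$, $928$, $1458$. For $c\ge7/2$, use $\vartheta\le\frac32c-\frac14$. It is then enough that $4(\frac32+\frac{11}4x)^3<27(1+3x)$ for $x=1/c\in[0,2/7]$. This holds at both endpoints, hence everywhere by convexity. The theorem follows.

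\subsection{Proof of Lemma~\ref{lem:low}}

Write $\kappa=1/K$ and $s=K\tau$. Let $\Pi$ be the projection of $\R^K$ onto the zero-sum hyperplane. The channel is equivalent to observing $Y=\sqrt s\,\bar e+\xi$, where $\bar e=\Pi\mathbf e_\sigma$ and $\xi\sim\cN(0,\Pi)$. We have $\|\bar e\|^2=1-\kappa$, and the minimal mean square error for $\bar e$ is $(1-\kappa)(1-M)$.

Let $\circ$ denote the entrywise product. We have $\Pi(\bar e\circ\bar e)=(1-2\kappa)\bar e$ and $\E\Pi(\xi\circ\xi)=0$. So $Y/\sqrt s$ and, for $K\ge3$, $\Pi(Y\circ Y)/(s(1-2\kappa))$ are unbiased estimators of $\bar e$. Their errors are orthogonal, because $\E\langle\xi,\bar e\circ\xi\rangle=0$ and odd moments vanish. Moreover,
$$\E\|\Pi(\bar e\circ\xi)\|^2=(1-\kappa)(1-2\kappa),\qquad\E\|\Pi(\xi\circ\xi)\|^2=2\sum_{i,j}\Pi_{ij}^3=2(K-1)(1-2\kappa).$$
Their mean square errors are therefore $v_1=(K-1)/s$ and $v_2=(K-1)(2+4\tau)/(s^2(1-2\kappa))$. The best linear combination of the two has mean square error $((1-\kappa)^{-1}+v_1^{-1}+v_2^{-1})^{-1}$. Hence
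$$1+\tau R=\frac1{1-M}\ge1+\tau+\frac{(K-2)\tau^2}{2+4\tau}.$$
For $K=2$, the first estimator alone gives this bound.

\subsection{Proof of Lemma~\ref{lem:second}}

\subsubsection{Derivatives of $M$}

Realize the channel at level $\tau=s/K$ by $h=s\,\mathbf e_\sigma+\mathsf B_s$, where $\mathsf B$ is a Brownian motion in $\R^K$. The posterior vector is $x_i=e^{h_i}/\sum_je^{h_j}$. It solves the filtering equation $dx=C\,d\widetilde{\mathsf B}_s$, where $C=\mathrm{diag}(x)-xx^T$ and $\widetilde{\mathsf B}$ is a Brownian motion \cite{Won65}. So $\frac d{ds}\E P(x)=\E LP(x)$ for every polynomial $P$, with $LP=\frac12\tr(C^2\nabla^2P)$.

Let $S_j=\sum_ix_i^j$ and $m=S_2$. In this section, $A$ and $B$ denote the polynomials $Lm$ and $L^2m$. We find
$$A=|C|_F^2=m+m^2-2S_3,\qquad LS_3=3(S_3-2S_4+mS_3),\qquad L(m^2)=2mA+4(S_4-2mS_3+m^3),$$
and therefore
$$B=m+3m^2+6m^3-(8+18m)S_3+16S_4.$$
With $\kappa=1/K$, we have
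\begin{equation}\label{eq:derivs}
M=\frac{K}{K-1}\E[m-\kappa],\qquad M'=\frac{K^2}{K-1}\E A,\qquad M''=\frac{K^3}{K-1}\E B.
\end{equation}
At $\tau=0$, the vector $x$ is uniform, so $A=\kappa(1-\kappa)$ and $B=(1-4\kappa)A$.

The vector $h$ has density proportional to $e^{-\|h\|^2/(2s)}\sum_je^{h_j}$. For $i<j$, let $P=x_ix_j$, $d=x_i-x_j$ and $\partial=\partial_{h_i}-\partial_{h_j}$. Then $\partial P=-2dP$ and $\partial d=x_i+x_j-d^2$. An integration by parts gives
$$\E\big[P^2(x_i+x_j-4d^2)\big]=\E\big[\partial(P^2d)+P^2d^2\big]=s^{-1}\E\big[P^2d\,(h_i-h_j)\big]\ge0.$$
Summing over the pairs,
\begin{equation}\label{eq:J}
\E J\ge0,\qquad\text{where}\quad J=mS_3-S_5-4(mS_4-S_3^2).
\end{equation}

\subsubsection{Proof of \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c}}

Let $e=e_2,e_3,e_4,e_5$ be the elementary symmetric polynomials of $x$. Newton's identities give $m=1-2e$ and
\begin{align*}
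A&=4e^2-6e_3,\\
B&=8e^2-48e^3+(108e-14)e_3-64e_4,\\
J&=-3e^2+16e^3+(6-41e)e_3+36e_3^2+(21-32e)e_4-5e_5.
\end{align*}
Consequently,
$$H:=A+B+2J=6e^2-16e^3+(26e-8)e_3+72e_3^2-(22+64e)e_4-10e_5.$$
For $K<4$, we pad $x$ with zeros to reach four coordinates. We use the following constraints:
\begin{align*}
K\le4:&\qquad e\le\tfrac38,\qquad\tfrac13(4e^2-e)\le e_3\le\tfrac49e^2,\qquad e_4\ge\tfrac1{12}(3e_3-e^2)_+\,;\\
K=5:&\qquad e\le\tfrac25,\qquad e_3\le\tfrac12e^2,\qquad e_4\ge\tfrac1{20}(8e_3-3e^2)_+\,.
\end{align*}
The upper bounds are Newton's inequalities, and the lower bound on $e_3$ is $S_3\ge m^2$. The bounds on $e_4$ express that $e_4\ge0$ and that the sum of $(x_i-x_j)^2(x_k-x_l)^2$ over distinct indices is nonnegative.

Drop $e_5$ and replace $e_4$ by its lower bound. The resulting upper bound $\bar H$ on $H$ is convex in $e_3$ on each side of the point where the positive part vanishes. So it is enough to evaluate it at this point and at the endpoints.

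\medskip\noindent{\bf Proof of \eqref{eq:a}.} The relevant values are as follows.
$$\begin{array}{c|c|c}
e_3&\text{range of }e&\bar H/e\\\hline
0&[0,\frac13]&6e-16e^2\\[2pt]
e^2/3&[0,\frac13]&\frac{10}3e-\frac{22}3e^2+8e^3\\[2pt]
4e^2/9&[0,\frac38]&\frac{11}6e-\frac{56}9e^2+\frac{128}9e^3\\[2pt]
(4e^2-e)/3&[\frac13,\frac38]&128e^3-\frac{184}3e^2-\frac{11}2e+\frac92
\end{array}$$
The first polynomial is at most $9/16$. The second and third are increasing, and they end at $16/27$ and $9/16$. The last is convex, with values $16/27$ and $9/16$ at the endpoints. Thus $H\le\frac{16}{27}e=\frac8{27}(1-m)$. By \eqref{eq:J}, $\E B\le-\E A+\frac8{27}\E[1-m]$, and \eqref{eq:derivs} turns this into \eqref{eq:a}.

\medskip\noindent{\bf Proof of \eqref{eq:b}.} At $e_3=0$, $3e^2/8$ and $e^2/2$, the ratio $\bar H/e$ equals
$$6e-16e^2,\qquad3e-\tfrac{25}4e^2+\tfrac{81}8e^3,\qquad\tfrac9{10}e-\tfrac{31}5e^2+18e^3.$$
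On $[0,2/5]$, the second polynomial is increasing, dominates the third, and ends at $0.848$. So $H\le0.424(1-m)$, and we conclude in the same way.

\medskip\noindent{\bf Proof of \eqref{eq:c}.} By \eqref{eq:derivs}, it is enough to prove that $F=\frac3{16}-A-B-\frac18(m-\frac14)$ is nonnegative. We have
$$F\ge48e^3-12e^2+\tfrac14e+\tfrac3{32}+(20-108e)e_3+\tfrac{16}3(3e_3-e^2)_+\,.$$
If $e\le5/27$, the right-hand side is smallest at $e_3=0$, so
$$F\ge48e^3-12e^2+\tfrac14e+\tfrac3{32}\ge48\big(e-\tfrac4{25}\big)^2\big(e+\tfrac7{100}\big)\ge0.$$
If $5/27\le e\le1/3$, it is smallest at $e_3=e^2/3$, so
$$F\ge12e^3-\tfrac{16}3e^2+\tfrac14e+\tfrac3{32}\ge12\big(e-\tfrac3{11}\big)^2\big(e+\tfrac{10}{99}\big)\ge0.$$
In both displays, the middle inequality holds coefficient by coefficient. If $e\ge1/3$, the right-hand side is smallest at $e_3=4e^2/9$, so $F\ge(\frac38-e)(\frac43e+\frac14)\ge0$.

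\subsubsection{Proof of \eqref{eq:d} and \eqref{eq:e}}

Set $(\kappa_0,\Lambda)=(\frac15,\frac{48}5)$ if $K=5$, and $(\kappa_0,\Lambda)=(\frac16,9)$ if $K\ge6$. Let $\lambda=\Lambda/2-3-4\kappa$ and $\beta=4\kappa(1-\kappa)-2\kappa\lambda$. We prove that, on the whole simplex,
$$F=(1-4\kappa)A-B+\lambda\big[(1-4\kappa)m+3\kappa^2-A\big]-\beta(m-\kappa)\ge0.$$
By \eqref{eq:derivs}, this gives
$$M''\le(K-4)M'+K\lambda\big[1+(K-4)M-M'\big]-K^2\beta M.$$
The pair $(K\lambda,K^2\beta)$ equals $(5,6)$ for $K=5$, and $(3c+2,2c+8)$ for $K\ge6$. So this is \eqref{eq:d} or \eqref{eq:e}.

Let $v=\sum_ix_i(x_i-m)^2$, $w=\sum_ix_i(x_i-m)^3$ and $g=m-\kappa$. Then
$$A=m(1-m)-2v,\qquad B=m(1-m)(1-4m)-(8-30m)v+16w,$$
and consequently
$$F=g^2(a-4g)-N,\qquad a=\tfrac\Lambda2+1-12\kappa,\qquad N=16w+(30m-\Lambda)v.$$
We have $a-4g\ge\frac15+4(1-m)$ if $K=5$, and $a-4g\ge\frac16+4(1-m)$ if $K\ge6$. In particular the first term is nonnegative. We may thus assume that $N>0$, which forces $v>0$.

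\medskip\noindent{\bf Upper bound on $N$.} Let $y=\max_ix_i$, $b=y-m>0$ and $u=v/b$. Expanding the inequality $\sum_ix_i(y-x_i)(x_i-m+u)^2\ge0$ gives $w\le(b-u)v$. Hence
$$N\le bu\,\big(30(y-y_0)-14b-16u\big),\qquad y_0=\Lambda/30,$$
and in particular $y>y_0$. Since $\varsigma^2(h-\varsigma)\le4h^3/27$ for $\varsigma,h\ge0$, we get
$$N\le4000\,(y-y_0)^3\,\frac{bu}{(14b+16u)^2}.$$
The last ratio is at most $1/896$, and it increases with $b/u$ on $[0,8/7]$. The sum of $x_i(x_i-m)$ over the coordinates other than the largest one is $-yb$. So the Cauchy--Schwarz inequality gives $v\ge yb^2/(1-y)$, that is, $b/u\le(1-y)/y$. For $y\ge1/2$, the ratio is therefore at most $y(1-y)/(14+2y)^2$.

Let $t=y-\kappa_0$. The inequality of arithmetic and geometric means gives $(y-y_0)^3\le27t^4/(256(y_0-\kappa_0))$. Altogether,
\begin{equation}\label{eq:N}
N\le4t^4\quad\text{if }y\le\tfrac12,\qquad N\le\Gamma\,y(1-y)\,t^4\pa{\frac{15}{14+2y}}^2\quad\text{if }y\ge\tfrac12,
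\end{equation}
where $\Gamma=125/8$ if $K=5$, and $\Gamma=225/16$ if $K\ge6$.

\medskip\noindent{\bf Lower bound on the first term.} We have
$$g=\sum_i(x_i-\kappa)^2\ge\frac{(y-\kappa)^2}{1-\kappa}\ge\frac{t^2}{1-\kappa_0}.$$

Suppose first that $g\le a/6$. The function $g^2(a-4g)$ is increasing on $[0,a/6]$, so it is at least $t^4q(y)$, where
$$q(y)=\tfrac{25}{16}\big(\tfrac{17}5-5t^2\big)\ \text{ if }K=5,\qquad q(y)=\tfrac{36}{25}\big(\tfrac72-\tfrac{24}5t^2\big)\ \text{ if }K\ge6.$$
For $y\le1/2$, we have $q(y)>4$. For $y\ge1/2$, the difference $q(y)-\Gamma y(1-y)$ equals $\frac{125}{16}(y-\frac45)^2$ if $K=5$. If $K\ge6$, it equals $7.1505\,y^2-11.7585\,y+4.848$, which has a negative discriminant. By \eqref{eq:N}, $F\ge0$.

Suppose now that $g>a/6$. Then $y\ge m\ge3/4$, and $2y(1-y)\le1-m\le1/4$. Hence $a-4g$ is at least $\frac{48}5y(1-y)$ if $K=5$, and at least $\frac{28}3y(1-y)$ if $K\ge6$. It follows that $g^2(a-4g)\ge\Gamma'y(1-y)t^4$, with $\Gamma'=15$ and $\Gamma'=13.44$ respectively. In both cases $\Gamma'>\frac{15}{16}\Gamma$, while $(15/(14+2y))^2\le\frac{15}{16}$ for $y\ge3/4$. By \eqref{eq:N}, $F\ge0$ again. This completes the proof of Lemma~\ref{lem:second}.

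\appendix

\section{Proof of Corollary~\ref{cor}}

Gaussian centers with parameter $\Delta'>\Delta$ are $\Delta$-separated with probability tending to one. So Theorem~\ref{thm:main} gives $\liminf R_n(\Delta)\ge\cE(\tau_*(\Delta'))$. We let $\Delta'$ decrease to $\Delta$ and use the continuity of $\tau_*$. This proves the lower bound, and it shows that $R_n(\Delta)\to1-1/K$ for $\Delta\le\Delta_c$.

Now let $\Delta>\Delta_c$, and consider any sequence of $\Delta$-separated centers. We condition on the labels, whose frequencies $\nu_k$ tend to $1/K$. Let $\widehat u$ be the top left singular vector of $A=(X-\1\bar X^T)/\sqrt p$. We set $\widehat\sigma_i=1$ if $\widehat u_i>0$, and $\widehat\sigma_i=2$ otherwise.

In an orthonormal basis of $\1^\perp$, we have $A=\Theta+Z/\sqrt p$, where $Z$ is standard Gaussian and $\Theta$ has rank at most $r$. Since $|\Theta|_F^2=(n/p)\sum_{k<l}\nu_k\nu_l\|\mu_k-\mu_l\|^2$, we get $|\Theta|_{op}^2\ge\alpha\rho-o(1)$, and $\alpha\rho>\sqrt\alpha$. Along a subsequence, the singular values of $\Theta$ converge in $[0,\infty]$. If $|\Theta|_{op}\to\theta<\infty$, then by \cite{BN12},
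$$|A|_{op}^2\to\frac{(1+\theta^2)(\alpha+\theta^2)}{\theta^2}>(1+\sqrt\alpha)^2.$$
If $|\Theta|_{op}\to\infty$, we use $|A|_{op}\ge|\Theta|_{op}-|Z|_{op}/\sqrt p$ instead. In both cases, with probability tending to one,
$$|A|_{op}-|Z|_{op}/\sqrt p\ge\delta|\Theta|_{op},$$
where $\delta>0$ depends only on $\alpha$ and $\rho$.

Let $(a_{\sigma_i}/\sqrt n)_i$ be the projection of $\widehat u$ onto the vectors that are constant on each group. The columns of $\Theta$ are such vectors, so
$$|A|_{op}=\|A^T\widehat u\|\le|\Theta|_{op}\Big(\sum_k\nu_ka_k^2\Big)^{1/2}+|Z|_{op}/\sqrt p.$$
Thus $\delta^2\le\sum_k\nu_ka_k^2\le1$, and $\sum_k\nu_ka_k=0$ because $\widehat u\perp\1$. It follows that $\max_ka_k\ge\delta'$ and $\min_ka_k\le-\delta'$, with $\delta'=\delta^2/(2\sqrt K)$.

By rotation invariance, the rest of $\widehat u$ has a uniform direction in the orthogonal complement of these vectors, and its norm $b$ is at most one. So, within group $k$, the entries $\sqrt n\,\widehat u_i$ have an empirical law close to $\cN(a_k,b^2)$. Matching the two estimated groups with the two extreme values of $a_k$ gives
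$$1-err(\widehat\sigma,\sigma)\ge\frac{2\Phi(\delta')}K-o_{\P}(1).$$
As $2\Phi(\delta')>1$, the corollary follows.

\end{document}
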